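\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}{\Large\bf
The Perdew--Sun bound on the exchange energy for Fermi gases of constant or slowly varying density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Perdew and Sun conjectured that the exchange energy of any Slater determinant with density $\rho$ is at least $-c_1\int\rho^{4/3}$, where $c_1\approx1.092$ is the sharp Lieb--Oxford constant for one particle. We prove this for all gauge invariant quasi-free states whose density is constant on its support, with the smaller constant $\frac34(9/\pi)^{1/3}\approx1.065$. The constant previously published for this case is $1.209$. We also prove the conjectured bound under an explicit smallness condition on $\nabla\rho^{1/3}$, and for every fixed density profile once the number of particles is large. The conjecture for arbitrary densities is not settled here.
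\end{abstract}

\section{Introduction: the Lieb--Oxford inequality; exchange energy and the Perdew--Sun conjecture}

The Coulomb repulsion in a normalized $N$-particle state $\Psi$ with one-particle density $\rho$ is usually split into the classical energy of the charge distribution $\rho$ and a remainder, the indirect energy
$$
E_{\rm ind}(\Psi):=\Big\la\Psi,\sum_{i<j}\frac1{|x_i-x_j|}\,\Psi\Big\ra-\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .
$$
Here and below, space variables run over $\R^3$. Lieb \cite{L} and Lieb and Oxford \cite{LO} proved that
\begin{equation}\label{LOineq}
E_{\rm ind}(\Psi)\ge-c\int\rho^{4/3}\,dx
\end{equation}
with $c$ independent of $N$ and $\Psi$. Lewin, Lieb and Seiringer \cite{LLS} obtained $c=1.58$, while the uniform electron gas shows that $c>1.44$ is necessary. It has been conjectured that the uniform gas in fact gives the best constant, see e.g.\ \cite{RPCP}.

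Suppose now that $\Psi$ is a Slater determinant, and let $\gamma$ be the projection onto the span of its orbitals. Then $E_{\rm ind}(\Psi)=-X(\gamma)$, where
\begin{equation}\label{defX}
X(\gamma):=\frac12\iint\frac{|\gamma(x,y)|^2}{|x-y|}\,dx\,dy,
\end{equation}
and $-X(\gamma)$ is called the exchange energy. The same formula holds in the gauge invariant quasi-free state determined by any trace class operator $0\le\gamma\le1$. In probabilistic terms, $-|\gamma(x,y)|^2$ is the truncated pair correlation function of a fermion point process \cite{M}.

For $N=1$ one has $|\gamma(x,y)|^2=\rho(x)\rho(y)$. The best constant in \eqref{LOineq} is then found from the Lane--Emden equation, and equals $c_1\approx1.092$ \cite{GBH,LO}. Perdew and Sun \cite{PS}, following \cite{PRSB}, conjectured that no determinant needs a larger one:
\begin{equation}\label{PSconj}
X(\gamma)\le c_1\int\rho^{4/3}\,dx .
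\end{equation}
(They state the conjecture for doubly occupied orbitals, where the constant becomes $2^{-1/3}c_1\approx0.867$.) This bound is one of the constraints built into the widely used SCAN density functional \cite{SCAN}.

The closest earlier work is \cite{LLS}. There, \eqref{LOineq} was proved with $c=1.25$ for all states with nonpositive truncated pair correlation function, and so for all determinants. For a density that is constant on its support, this approach gives
\begin{equation}\label{old}
\tfrac32(\pi/6)^{1/3}\approx1.209,
\end{equation}
which is the value of an exchange hole equal to the indicator of a ball. In the other direction, plane waves filling a Fermi ball give Dirac's value $c_{\rm D}=\frac34(6/\pi)^{1/3}\approx0.931$ for one spin state \cite{D}. Since $c_1$ lies between these two numbers, two questions are left undecided even for uniform systems: 1)~Does \eqref{PSconj} hold for them? 2)~Can they approach the best constant for determinants, as they are expected to do for general states?

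We show that the answer to the first question is yes and the answer to the second is no, and that both answers persist for slowly varying densities.

In Section~2, we collect the properties of the kernel $|\gamma(x,y)|^2$ that will be needed. The one not used in \eqref{old} is that this kernel is positive definite, which the indicator of a ball is not.

In Section~3, we construct a measure which majorizes the Coulomb potential up to an additive constant and has a small Fourier transform. This settles the case of constant density. We then localize the estimate to the level sets of $\rho$. With
\begin{equation}\label{c0}
c_0:=\tfrac34(9/\pi)^{1/3}=(3/2)^{1/3}c_{\rm D}=1.06518\ldots,
\end{equation}
the results are the following. They hold for all trace class $0\le\gamma\le1$ and any number of spin states.

1) We have $X(\gamma)\le c_0(\int\rho)^{2/3}(\int\rho^2)^{1/3}$ (Theorem~\ref{T1}). Hence $c_0$ replaces \eqref{old}, and \eqref{PSconj} holds whenever the nonzero values of $\rho$ differ by a factor of at most $12/5$.

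2) For every $\eps>0$,
$$
X(\gamma)\le c_0e^\eps\int\rho^{4/3}\,dx+\frac1{148\,\eps}\int|\nabla\rho^{1/3}|^2\,dx
$$
(Theorem~\ref{T2}). Hence \eqref{PSconj} holds whenever $\int|\nabla\rho^{1/3}|^2\le\frac1{54}\int\rho^{4/3}$.

3) For every probability density $\rho_1\in L^{4/3}(\R^3)$ and all large $N$, \eqref{PSconj} holds for all $\gamma$ with density $N\rho_1$ (Theorem~\ref{T3}).

The use of an auxiliary function with sign conditions on itself and on its Fourier transform is the linear programming method of Delsarte \cite{De}, in the Euclidean form familiar from Cohn and Elkies \cite{CE}. Decompositions according to the value of the density have been used for the kinetic energy, see \cite{R,LDA}. Gradient corrections to \eqref{LOineq}, with leading constant $1.45$, were obtained in \cite{BBL,LL}. The proofs below do not depend on any of the quoted results.

We do not prove \eqref{PSconj} in full. Our estimates do not decide it for densities that change substantially over one interparticle distance, and the one-particle optimizer is itself of this kind.

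\section{Quasi-free states and their exchange kernel}

The facts in this section are standard. Fix the number $q$ of spin states. By a {\it density matrix\/} we mean a trace class operator $\gamma$ on $L^2(\R^3;\C^q)$ with $0\le\gamma\le1$. Write
$$
\gamma(x,\sigma;y,\sigma')=\sum_i n_i\,\varphi_i(x,\sigma)\overline{\varphi_i(y,\sigma')},
$$
where the $\varphi_i$ are orthonormal and $0\le n_i\le1$. The density and the exchange kernel of $\gamma$ are
$$
\rho(x):=\sum_{i,\sigma}n_i|\varphi_i(x,\sigma)|^2,\qquad
k(x,y):=\sum_{\sigma,\sigma'}|\gamma(x,\sigma;y,\sigma')|^2 .
$$
In \eqref{defX}, $|\gamma(x,y)|^2$ stands for $k(x,y)$. We denote by $\mathfrak S_2$ the Hilbert space of Hilbert--Schmidt matrices indexed by the labels $i$.

\begin{lem}\label{kernel}
There is a measurable map $F:\R^3\to\mathfrak S_2$ such that, almost everywhere,
\begin{equation}\label{gram}
k(x,y)=\la F(x),F(y)\ra,\qquad\|F(x)\|\le\rho(x).
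\end{equation}
Moreover,
\begin{equation}\label{kprop}
0\le k(x,y)=k(y,x)\le\rho(x)\rho(y),\qquad\int k(x,y)\,dy\le\rho(x).
\end{equation}
\end{lem}

\noindent{\it Proof}. Put
$$
F_{ij}(x):=\sqrt{n_in_j}\sum_\sigma\overline{\varphi_i(x,\sigma)}\varphi_j(x,\sigma).
$$
This matrix is positive semidefinite with trace $\rho(x)$, so its Hilbert--Schmidt norm is at most $\rho(x)$. Expanding the square in the definition of $k$ gives $k(x,y)=\sum_{i,j}\overline{F_{ij}(x)}F_{ij}(y)$. This proves \eqref{gram}, and the Cauchy--Schwarz inequality gives the first part of \eqref{kprop}. Finally, orthonormality yields
$$
\int k(x,y)\,dy=\sum_{i,\sigma}n_i^2|\varphi_i(x,\sigma)|^2\le\rho(x).\quad\blacksquare
$$

We will need only a lower bound on $c_1$. For one particle with density $\rho(x)=e^{-\pi|x|^2}$, Gaussian integration gives $X(\gamma)=2^{-1/2}$ and $\int\rho^{4/3}=(3/4)^{3/2}$. Therefore
\begin{equation}\label{c1}
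c_1\ge\sqrt{32/27}>1.0886 .
\end{equation}

\section{Positive definite kernels and their Coulomb energy}

We first prove an estimate that involves a single length scale, and then let this scale depend on the density.

\subsection{Constant density}

\begin{lem}\label{trig}
For all $t\ge0$,
$$
G(t):=t^2(t-\sin t)-\pi^2(2t+t\cos t-3\sin t)\ge0 .
$$
\end{lem}

\noindent{\it Proof}. 1. For $t>0$ we have
$$
\frac{G(t)}t=t^2-2\pi^2-\pi^2\cos t-\Big(t-\frac{3\pi^2}t\Big)\sin t .
$$
If $t\ge2\pi$, this is at least $(t^2-3\pi^2)(1-1/t)>0$. If $t=3\pi/2+s$ with $0\le s\le\pi/2$, then $\cos t=\sin s\le s$ and $|t-3\pi^2/t|\le\pi/2$. Hence
$$
\frac{G(t)}t\ge\frac{\pi^2}4-\frac\pi2+s^2-(\pi^2-3\pi)s
\ge\frac{\pi^2}4-\frac\pi2-\frac{(\pi^2-3\pi)^2}4>0 .
$$
Thus $G>0$ on $[3\pi/2,\infty)$.

2. We now count the zeros of $G$ in $(0,3\pi/2]$, always with multiplicity. Differentiation gives
\begin{align*}
G'(t)&=3t^2-2\pi^2+(2\pi^2-t^2)\cos t+(\pi^2-2)\,t\sin t,\\
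G''(t)&=6t+(\pi^2-4)\,t\cos t+(t^2-\pi^2-2)\sin t,\\
G'''(t)&=6+(t^2-6)\cos t+(6-\pi^2)\,t\sin t,\\
G^{(4)}(t)&=(8-\pi^2)\,t\cos t+(12-\pi^2-t^2)\sin t .
\end{align*}
On $[\pi,3\pi/2]$, both terms of $G^{(4)}$ are nonnegative and they do not vanish together. On $(0,\pi)$, the partial fraction expansion of the cotangent gives
$$
\frac{G^{(4)}(t)}{\sin t}=20-2\pi^2-t^2+2(\pi^2-8)\sum_{n=1}^\infty\frac{t^2}{n^2\pi^2-t^2}.
$$
As a function of $t^2\in(0,\pi^2)$, the right hand side has a strictly positive second derivative. So $G^{(4)}$ has at most two zeros in $(0,3\pi/2]$.

By Rolle's theorem, if $f(0)=0$, then $f'$ has at least as many zeros in $(0,3\pi/2]$ as $f$. Since $G,G',G'',G'''$ all vanish at $0$, the function $G$ has at most two zeros there. But $G(\pi)=G'(\pi)=0$. Hence $\pi$ is the only zero, its multiplicity is exactly two, and $G$ does not change sign on $(0,3\pi/2]$. As $G(3\pi/2)>0$, the lemma follows.\quad$\blacksquare$

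\begin{prop}\label{LP}
Let $\mathcal H$ be a separable Hilbert space, let $\Phi\in L^2(\R^3;\mathcal H)$, and suppose that $w(x,y):=\la\Phi(x),\Phi(y)\ra\ge0$ a.e. Then, for every $\mu>0$,
\begin{equation}\label{LPineq}
\iint\frac{w(x,y)}{|x-y|}\,dx\,dy\le\mu\iint w(x,y)\,dx\,dy+\frac9{2\pi\mu^2}\int\|\Phi(x)\|^2\,dx .
\end{equation}
\end{prop}

\noindent{\it Proof}. Let $\hat\Phi$ be the unitary Fourier transform of $\Phi$, and set
\begin{equation}\label{h}
h(z):=\int w(x,x+z)\,dx=\int e^{ip\cdot z}\,\|\hat\Phi(p)\|^2\,dp .
\end{equation}
This function is continuous and a.e.\ nonnegative, hence nonnegative everywhere. Put
$$
R:=\frac3{2\mu},\qquad\lambda:=\frac9{2\pi\mu^2}=\frac{2R^2}\pi ,
$$
and let $\omega_R$ be the uniform probability measure on the sphere $|z|=R$. We define a finite signed measure by
$$
A(dz):=\Big(\frac1{|z|}-\mu\Big)\mathbf 1_{\{|z|<R\}}\,dz+\lambda\,\omega_R(dz).
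$$
Since $1/|z|\le\mu$ for $|z|\ge R$, and $h\ge0$, we have
\begin{equation}\label{direct}
\int\frac{h(z)}{|z|}\,dz\le\mu\int h(z)\,dz+\int h\,dA .
\end{equation}
Next, for $p\ne0$ and $t:=R|p|$,
\begin{align*}
\int e^{ip\cdot z}A(dz)&=\frac{4\pi}{|p|}\int_0^R(1-\mu r)\sin(|p|r)\,dr+\lambda\,\frac{\sin t}t\\
&=2\pi R^2\,\frac{2t+t\cos t-3\sin t}{t^3}+\lambda\,\frac{\sin t}t
=\lambda\Big(1-\frac{G(t)}{t^3}\Big),
\end{align*}
where we used $\mu R=3/2$ and $2\pi R^2=\pi^2\lambda$. By Lemma~\ref{trig}, this is at most $\lambda$. So \eqref{h} and Fubini's theorem give
$$
\int h\,dA\le\lambda\int\|\hat\Phi(p)\|^2\,dp=\lambda\int\|\Phi(x)\|^2\,dx .
$$
Inserting this into \eqref{direct}, we get \eqref{LPineq}.\quad$\blacksquare$

\begin{thm}\label{T1}
Let $\gamma$ be a density matrix with density $\rho\in L^2(\R^3)$, and let $c_0$ be given by \eqref{c0}. Then
\begin{equation}\label{L2}
X(\gamma)\le c_0\Big(\int\rho\,dx\Big)^{2/3}\Big(\int\rho^2\,dx\Big)^{1/3}.
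\end{equation}
In particular, $X(\gamma)\le c_0\int\rho^{4/3}\,dx$ if $\rho$ is a multiple of the indicator of a measurable set.
\end{thm}

\noindent{\it Proof}. We may assume $\gamma\ne0$. Apply Proposition~\ref{LP} with $\Phi=F$ and $\mu=(9/\pi)^{1/3}b$, where $b>0$. By Lemma~\ref{kernel},
\begin{equation}\label{withb}
X(\gamma)\le c_0\int\Big(\frac23\,b\rho+\frac{\rho^2}{3b^2}\Big)\,dx .
\end{equation}
The choice $b^3=\int\rho^2/\int\rho$ gives \eqref{L2}.\quad$\blacksquare$

\begin{cor}\label{osc}
Suppose that, for some $a>0$, we have $a\le\rho\le\frac{12}5a$ a.e.\ on $\{\rho>0\}$. Then \eqref{PSconj} holds.
\end{cor}

\noindent{\it Proof}. Take $b=a^{1/3}/0.86$ in \eqref{withb}. On $\{\rho>0\}$, the integrand equals $\rho^{4/3}(2v^{-1}+v^2)/3$ with $v:=\rho^{1/3}/b\in[0.86,1.152]$. The convex function $(2v^{-1}+v^2)/3$ is less than $1.0218$ at both ends of this interval. Since $1.0218\,c_0<1.0885$, the claim follows from \eqref{c1}.\quad$\blacksquare$

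\begin{rem}\rm
The constant in \eqref{L2} cannot be lowered below $\frac34(8/\pi)^{1/3}\approx1.024$. Indeed, take one particle with
$$
\rho(x)=\frac{\sin|x|}{4\pi^2|x|}\,\mathbf 1_{\{|x|<\pi\}} .
$$
Then $\int\rho=1$ and $\int\rho^2=1/(8\pi^2)$. The potential $\rho*|x|^{-1}$ equals $4\pi\rho+1/\pi$ on the support of $\rho$, so that $X(\gamma)=3/(4\pi)$.
\end{rem}

\subsection{Varying density}

From now on, we suppose that $\rho\in L^{4/3}(\R^3)$ and write
$$
u:=\rho^{1/3},\qquad\bar u(x,y):=\tfrac12\big(u(x)+u(y)\big).
$$
For $\eps>0$, we set $\kappa:=(9/\pi)^{1/3}e^\eps$ and
$$
\theta(x,y):=\exp\Big(-\frac1{8\eps}\log^2\frac{u(x)}{u(y)}\Big),
$$
with $\theta(x,y):=0$ if $u(x)u(y)=0$. The cost of localization will be
\begin{equation}\label{Rdef}
\mathcal R_\eps(\rho):=\frac12\iint\big(1-\theta(x,y)\big)\Big(\frac1{|x-y|}-\kappa\bar u(x,y)\Big)_+\rho(x)\rho(y)\,dx\,dy .
\end{equation}

\begin{prop}\label{loc}
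For every density matrix $\gamma$ with density $\rho$ and every $\eps>0$,
$$
X(\gamma)\le c_0e^\eps\int\rho^{4/3}\,dx+\mathcal R_\eps(\rho).
$$
\end{prop}

\noindent{\it Proof}. Let $g(s):=(2\pi\eps)^{-1/2}e^{-s^2/(2\eps)}$. For $\tau\in\R$, put $\chi_\tau(x):=g(\tau-\log u(x))^{1/2}$ if $u(x)>0$, and $\chi_\tau(x):=0$ otherwise. The function $\chi_\tau^2\rho$ is bounded and $\rho$ is integrable, so $\chi_\tau F\in L^2(\R^3;\mathfrak S_2)$ by \eqref{gram}. Proposition~\ref{LP} with $\Phi=\chi_\tau F$ and $\mu=\kappa e^{\tau-\eps/2}$ gives
\begin{multline}\label{level}
\iint\chi_\tau(x)\chi_\tau(y)\frac{k(x,y)}{|x-y|}\,dx\,dy\\
\le\kappa e^{\tau-\eps/2}\iint\chi_\tau(x)\chi_\tau(y)k(x,y)\,dx\,dy
+\frac{9e^{\eps-2\tau}}{2\pi\kappa^2}\int\chi_\tau^2\rho^2\,dx .
\end{multline}
If $u(x)u(y)>0$, completing the square shows that
$$
\chi_\tau(x)\chi_\tau(y)=\theta(x,y)\,g\big(\tau-\log\sqrt{u(x)u(y)}\big).
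$$
Consequently,
\begin{gather*}
\int_\R\chi_\tau(x)\chi_\tau(y)\,d\tau=\theta(x,y),\qquad
\int_\R e^{-2\tau}\chi_\tau(x)^2\,d\tau=\frac{e^{2\eps}}{u(x)^2},\\
\int_\R e^{\tau-\eps/2}\chi_\tau(x)\chi_\tau(y)\,d\tau=\theta(x,y)\sqrt{u(x)u(y)}\le\theta(x,y)\bar u(x,y).
\end{gather*}
All integrands in \eqref{level} are nonnegative. Integrating over $\tau$ and using $9e^{3\eps}/(2\pi\kappa^2)=\kappa/2$, we obtain
\begin{equation}\label{main}
\iint\frac{\theta k}{|x-y|}\,dx\,dy\le\kappa\iint\theta\,\bar u\,k\,dx\,dy+\frac\kappa2\int\rho^{4/3}\,dx .
\end{equation}
On the other hand, $|x-y|^{-1}\le\kappa\bar u+(|x-y|^{-1}-\kappa\bar u)_+$ and $k(x,y)\le\rho(x)\rho(y)$. Hence
\begin{equation}\label{rest}
\iint\frac{(1-\theta)k}{|x-y|}\,dx\,dy\le\kappa\iint(1-\theta)\,\bar u\,k\,dx\,dy+2\mathcal R_\eps(\rho).
\end{equation}
By \eqref{kprop}, $\iint\bar u\,k\,dx\,dy\le\int\rho^{4/3}\,dx$. Adding \eqref{main} and \eqref{rest}, we find
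$$
2X(\gamma)\le\frac32\,\kappa\int\rho^{4/3}\,dx+2\mathcal R_\eps(\rho).
$$
Since $\frac34\kappa=c_0e^\eps$, the proposition is proved.\quad$\blacksquare$

\begin{lem}\label{grad}
If $u\in H^1_{\rm loc}(\R^3)$ and $\nabla u\in L^2$, then
$$
\mathcal R_\eps(\rho)\le\frac1{148\,\eps}\int|\nabla u|^2\,dx .
$$
\end{lem}

\noindent{\it Proof}. From $e^s\ge1+s$ we get
$$
1-\theta(x,y)\le\frac1{8\eps}\log^2\frac{u(x)}{u(y)},\qquad(1-s)_+\le\frac15\,e^{4-5s}.
$$
Only pairs with $u(x)u(y)>0$ contribute to \eqref{Rdef}. Integrating over these pairs, we therefore have
\begin{equation}\label{Rone}
\mathcal R_\eps(\rho)\le\frac{e^4}{80\,\eps}\iint\frac{e^{-5\kappa|x-y|\bar u}}{|x-y|}\,u(x)^3u(y)^3\log^2\frac{u(x)}{u(y)}\,dx\,dy .
\end{equation}

Let $0<b<a$ and $\beta>0$. By concavity, the mean of $\log v$ over $[b,a]$ is at least $\log\sqrt{ab}$. Also $a-b\ge\sqrt{ab}\,\log(a/b)$, because $\sinh s\ge s$ for $s\ge0$. So Jensen's inequality gives
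\begin{equation}\label{jensen}
\int_b^av^2e^{-\beta v}\,dv\ge(a-b)\,ab\,e^{-\beta(a+b)/2}\ge(ab)^{3/2}\log(a/b)\,e^{-\beta(a+b)/2}.
\end{equation}
For $r>0$, define $f_r(a):=\int_0^av^2e^{-5\kappa rv/2}\,dv$. By \eqref{Rone} and \eqref{jensen},
$$
\mathcal R_\eps(\rho)\le\frac{e^4}{80\,\eps}\int\frac{dz}{|z|}\int\big|f_{|z|}(u(x+z))-f_{|z|}(u(x))\big|^2\,dx .
$$
Each $f_r$ is continuously differentiable with bounded derivative on $[0,\infty)$. By the chain rule and the usual estimate of a translate by the gradient, the inner integral is at most
$$
\int|z\cdot\nabla u|^2\,u^4e^{-5\kappa|z|u}\,dx .
$$
For $\xi\in\R^3$ and $\alpha>0$, we have $\int|z|^{-1}|z\cdot\xi|^2e^{-\alpha|z|}\,dz=8\pi|\xi|^2\alpha^{-4}$. Hence
$$
\mathcal R_\eps(\rho)\le\frac{\pi e^4}{6250\,\kappa^4\eps}\int|\nabla u|^2\,dx .
$$
Finally, $\pi e^4<171.6$ and $\kappa^4\ge(9/\pi)^{4/3}>4.068$, so that $\pi e^4/(6250\,\kappa^4)<1/148$.\quad$\blacksquare$

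\begin{thm}\label{T2}
Let $\gamma$ be a density matrix with density $\rho\in L^{4/3}(\R^3)$, and suppose that $\rho^{1/3}\in H^1_{\rm loc}(\R^3)$ and $\nabla\rho^{1/3}\in L^2$. Then, for every $\eps>0$,
\begin{equation}\label{gradineq}
X(\gamma)\le c_0e^\eps\int\rho^{4/3}\,dx+\frac1{148\,\eps}\int|\nabla\rho^{1/3}|^2\,dx .
\end{equation}
In particular, \eqref{PSconj} holds provided that
\begin{equation}\label{slow}
\int|\nabla\rho^{1/3}|^2\,dx\le\frac1{54}\int\rho^{4/3}\,dx .
\end{equation}
\end{thm}

\noindent{\it Proof}. Inequality \eqref{gradineq} follows from Proposition~\ref{loc} and Lemma~\ref{grad}. Under \eqref{slow}, take $\eps=1/100$. Since
$$
c_0e^{1/100}+\frac{100}{148\cdot54}<1.0885,
$$
the second statement follows from \eqref{c1}.\quad$\blacksquare$\vspace{2mm}

When the shape of the density is fixed and the number of particles grows, no regularity is needed.

\begin{thm}\label{T3}
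Let $\rho_1\in L^{4/3}(\R^3)$ be a probability density and let $c>c_0$. Then there is $N_0$, depending only on $\rho_1$ and $c$, such that
$$
X(\gamma)\le c\int\rho^{4/3}\,dx
$$
for every $N\ge N_0$ and every density matrix $\gamma$ with density $\rho=N\rho_1$. In particular, \eqref{PSconj} holds for all such $\gamma$ when $N$ is large.
\end{thm}

\noindent{\it Proof}. Fix $\eps>0$ with $c_0e^\eps<c$. By Proposition~\ref{loc}, it suffices to show that
\begin{equation}\label{small}
N^{-4/3}\,\mathcal R_\eps(N\rho_1)\to0\qquad\text{as }N\to\infty .
\end{equation}
Put $u_1:=\rho_1^{1/3}$, and note that $\theta$ does not depend on $N$. The integrand in \eqref{Rdef} is symmetric, so the integral is at most twice the integral over $\{u_1(y)\le u_1(x)\}$. On this set,
$$
\rho(x)\rho(y)\le N^2u_1(x)^6,\qquad\bar u(x,y)\ge\tfrac12N^{1/3}u_1(x).
$$
Substituting $y=x+N^{-1/3}z$, we get
\begin{equation}\label{dom}
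N^{-4/3}\,\mathcal R_\eps(N\rho_1)\le\iint\big(1-\theta(x,x+N^{-1/3}z)\big)\,m(dx,dz),
\end{equation}
where
$$
m(dx,dz):=\frac{u_1(x)^6}{|z|}\,\mathbf 1_{\{\kappa u_1(x)|z|\le2\}}\,dx\,dz .
$$
The measure $m$ is finite, with total mass $8\pi\kappa^{-2}\int\rho_1^{4/3}\,dx$.

Translations are continuous in $L^3(\R^3)$, and $u_1\in L^3(\R^3)$. Thus $u_1(x+N^{-1/3}z)\to u_1(x)$ in $L^3(\R^3\times B)$ for every ball $B$. Since $m$ is finite and absolutely continuous, the convergence also holds in $m$-measure. As $u_1(x)>0$ for $m$-a.e.\ $(x,z)$, it follows that $\theta(x,x+N^{-1/3}z)\to1$ in $m$-measure. Bounded convergence in \eqref{dom} now gives \eqref{small}.\quad$\blacksquare$

\begin{rem}\rm
Let $c_{\rm x}$ be the supremum of $X(\gamma)/\int\rho^{4/3}$ over all Slater determinants, so that $c_{\rm x}\ge c_1>c_0$. By Theorems~\ref{T1}--\ref{T3}, the upper limit of this ratio is at most $c_0$ along every sequence with constant densities, with $\int|\nabla\rho^{1/3}|^2=o(\int\rho^{4/3})$, or with a fixed profile and $N\to\infty$. So no such sequence approaches $c_{\rm x}$, whether or not $c_{\rm x}=c_1$. This answers the second question of the Introduction.
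\end{rem}

\begin{rem}\rm
If $\gamma=\gamma_\uparrow\oplus\gamma_\downarrow$, then $X(\gamma)=X(\gamma_\uparrow)+X(\gamma_\downarrow)$, and the results may be applied to each spin separately. If both spin densities equal $\rho/2$, the constant $c_0$ in Theorems~\ref{T1} and~\ref{T3} becomes $2^{-1/3}c_0\approx0.845$, below the value $0.867$ conjectured in \cite{PS}.
\end{rem}

\end{document}
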